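# Ergodicity of sublinear diffusions under Hörmander's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Zhao proved exponential convergence to an invariant sublinear expectation for elliptic $G$-SDEs with globally Lipschitz coefficients and a quadratic Lyapunov function. We replace ellipticity by the parabolic Hörmander condition, of any step, and allow measurable, locally bounded uncertain coefficients. In this class we give necessary and sufficient conditions for convergence in total variation, and we prove geometric and subgeometric rates. The proof rests on two further results: a Krylov–Safonov hitting estimate for general Hörmander systems with drift, and a sharp subgeometric Harris theorem for sublinear operators.

## 1. Introduction

### 1.1 Previous results

Consider the $G$-SDE
$$dX=b(X)\,dt+h_{ij}(X)\,d\langle B^i,B^j\rangle+\sigma(X)\,dB,\tag{1.1}$$
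where $d\langle B\rangle/dt$ ranges over a compact convex set $\mathcal Q$. Repeated indices are summed.

Hu, Li, Wang and Zheng [HLWZ] constructed invariant expectations under strong dissipativity. Zhao and Zhao treated weakly dissipative equations, first with additive noise [ZZ1] and then in the form (1.1) [ZZ2]. The latter is the best result we know. It assumes globally Lipschitz coefficients, local uniform ellipticity and a geometric drift condition for $|x|^2$. It gives exponential convergence, and uniqueness among invariant expectations with finite second moment.

The abstract theorem of [ZZ2], like the earlier one of Shen, Stannat and Obermayer [SSO], is a nonlinear version of the geometric Harris theorem [HM]. For linear kernels, subgeometric theorems are in [DFMS, CM].

Ellipticity enters [ZZ2] through the Krylov–Safonov estimate [KS]. That estimate was recently extended to the kinetic operator $\partial_t+v\cdot\nabla_x-a^{ij}\partial_{v_i}\partial_{v_j}$ by Hao and Zhang [HZ], and in a proof found by GPT-6 Astra and presented in [L+]. These proofs use the explicit kinetic structure. Mixing for a linear kinetic model with rough coefficients is proved in [LMM]. We know of no such estimate for general Hörmander systems. (The note [L+] also refers to further AI-generated material, which we have not examined.)

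### 1.2 Setting

Fix smooth vector fields $V_0,\dots,V_m$ on $\mathbb R^d$ and a locally bounded Borel function $\Lambda\ge1$. A continuous adapted process $X$, on any filtered probability space, is **admissible** if
$$dX=V_0(X)\,dt+V_i(X)\circ dM^i,$$
where $M$ is a continuous $\mathbb R^m$-valued semimartingale with drift $\beta_t\,dt$ and bracket $a_t\,dt$ satisfying
$$\Lambda(X_t)^{-1}I\le a_t\le\Lambda(X_t)I,\qquad |\beta_t|\le\Lambda(X_t).\tag{1.2}$$
The coefficients $a,\beta$ are only progressively measurable. The generator is $V_0+\beta^iV_i+\frac12a^{ij}V_iV_j$.

A **model** assigns to each $x$ a nonempty set $\mathcal P_x$ of laws of admissible processes started at $x$. Put
$$T_tf(x)=\sup_{P\in\mathcal P_x}E^Pf(X_t).$$
We require that, for bounded Borel $f$, this function is universally measurable in $(t,x)$ and satisfies
$$T_tf(x)=\sup_{P\in\mathcal P_x}E^P[T_{t-\tau}f(X_\tau)]\tag{1.3}$$
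for all canonical stopping times $\tau\le t$. Section 1.4 shows that $G$-SDEs give models.

A sublinear expectation $\mathcal E$ on the bounded Borel functions is **tight** if $\inf_S\mathcal E1_{S^c}=0$, where $S$ ranges over compact sets. We say that $x$ can be **steered** to $x'$ if a solution of $\dot\gamma=V_0+u^iV_i$, with $u$ piecewise constant, runs from $x$ to $x'$.

Throughout, $\phi:[0,\infty)\to[0,\infty)$ is continuous, concave, increasing and unbounded. Define $H$ and $\mathcal R$ by
$$H'=\phi(H),\quad H(0)=1,\qquad \mathcal R(t)=\int_t^\infty\frac{ds}{H(s)}=\int_{H(t)}^\infty\frac{dv}{v\,\phi(v)}.$$
We use four conditions.

* **(H)** The Lie algebra generated by $\partial_t+V_0,V_1,\dots,V_m$ spans $\mathbb R^{1+d}$ at every point.
* **(R)** There is $x_*$ such that every point can be steered into every neighbourhood of $x_*$.
* **(T)** For every $x$, $\ \inf_{S\text{ compact}}\limsup_{t\to\infty}T_t1_{S^c}(x)=0$.
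* **(L)** There are $K>0$ and a continuous $U\ge0$ with compact sublevel sets such that $U(X_t)+\int_0^t(\phi(U(X_s))-K)\,ds$ is a local supermartingale under every law of the model.

### 1.3 New results

**Theorem A.** *Consider a model satisfying* (H).

1. *The functions $(t,x)\mapsto T_tf(x)$ are locally Hölder continuous on $(0,\infty)\times\mathbb R^d$, uniformly over Borel $f$ with $|f|\le1$.*

2. *Conditions* (R) *and* (T) *hold if and only if there is a tight sublinear expectation $\mathcal E$ with*
$$\sup_{|f|\le1}|T_tf(x)-\mathcal Ef|\to0\quad\text{locally uniformly in }x.$$
*In that case $\mathcal E$ is the unique tight invariant sublinear expectation.*

3. *If* (R) *and* (L) *hold and $\mathcal R(0)<\infty$, then this convergence holds, and*
$$|T_tf(x)-\mathcal Ef|\le C\Big(\frac{1+U(x)}{H(ct)}+\mathcal R(ct)\Big)\operatorname{osc}f.\tag{1.4}$$
*If $\phi$ is linear, then also, for all bounded Borel $f$,*
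$$|T_tf(x)-\mathcal Ef|\le Ce^{-ct}(1+U(x))\,\big\|f/(1+U)\big\|_\infty.\tag{1.5}$$

For example, $\phi(v)=v^\alpha$ with $0<\alpha<1$ gives the rate $t^{-\alpha/(1-\alpha)}$.

In the next theorem, $T$ is a sublinear Markov operator on the bounded measurable functions of any measurable space. For unbounded $U\ge0$ we set $TU=\sup_LT(U\wedge L)$. Here tightness means $\mathcal E1_{\{U>L\}}\to0$ as $L\to\infty$.

**Theorem B.** *Suppose $TU\le U-c_0\phi(U)+K$, with $U\ge0$ finite and $c_0,K>0$. Suppose that for some $R>2K$, $n_0\ge1$ and $\varepsilon>0$, the set $S=\{c_0\phi(U)\le R\}$ satisfies*
$$\operatorname{osc}_ST^{n_0}f\le(1-\varepsilon)\operatorname{osc}f\quad\text{for all bounded }f.\tag{1.6}$$

1. *If $\mathcal R(0)<\infty$, there is a unique tight invariant sublinear expectation. The iterates $T^n$ satisfy* (1.4)*, and also* (1.5) *if $\phi$ is linear.*

2. *This is sharp for every $\phi$. There is an operator satisfying the hypotheses that has no tight invariant expectation if $\mathcal R(0)=\infty$, and that has $|T^nf(x)-\mathcal Ef|\ge c\,\mathcal R(n)$ for some fixed $f$ and $x$ if $\mathcal R(0)<\infty$.*

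The hypotheses of [ZZ2, §4] imply those of Theorem B with $\phi(v)=v$ and $n_0=1$.

Part 2 shows that the linear theory does not carry over unchanged. If $\phi(v)\sim(\log v)^\alpha$, linear kernels converge at rate $(\log n)^{-\alpha}$ for every $\alpha>0$ [DFMS]. For sublinear operators one needs $\alpha>1$, and the optimal rate is $(\log n)^{1-\alpha}$.

The last theorem is local. Let $W_0,\dots,W_m$ be smooth vector fields on $\mathbb R^n$ whose Lie algebra spans at every point, and define admissible processes $Z$ as above. Let $B(z,r)$ be the control balls in which $W_0$ has weight two (see §2).

**Theorem C.** *For each compact $\mathcal K$ there are $r_0,\nu>0$ and a function $p:(0,1)\to(0,1)$ with the following property. Every ball $B(z,r)$ with $z\in\mathcal K$ and $r\le r_0$ contains a ball $B^*$ of radius $\nu r/4$ such that*
$$P\big(Z\text{ hits }A\text{ before leaving }B(z,r)\big)\ge p(\delta)$$
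*for every compact $A\subset B^*$ with $|A|\ge\delta|B^*|$ and every admissible $Z$ started in $B(z,\nu r)$.*

### 1.4 Application to $G$-SDEs

Let $Q$ range over a compact metric space, and let
$$L^Q=V_0+\beta^i(x,Q)V_i+\tfrac12a^{ij}(x,Q)V_iV_j.\tag{1.7}$$
Assume that $a,\beta$ are Borel in $x$, continuous in $Q$, and obey the bounds in (1.2). Let $\mathcal P_x$ consist of all continuous semimartingale laws from $x$ whose differential characteristics are, at almost every time, those of some $L^Q$ at the current point.

If these sets are nonempty, they form a model. Measurability and (1.3) are the dynamic programming theorem of Criens and Niemann [CN, Theorem 3.1]. Admissibility follows from a measurable selection of $Q_t$ and martingale representation on an extended space.

Now let (1.1) have locally Lipschitz coefficients, and put
$$L^Q=(b+Q^{ij}h_{ij})\cdot\nabla+\tfrac12\operatorname{tr}(\sigma Q\sigma^{\mathsf T}D^2).$$
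Suppose that
$$L^QU\le K-\phi(U)\quad\text{for all }Q\in\mathcal Q,\qquad 0\le U\in C^2,\qquad U(x)\to\infty\text{ as }|x|\to\infty.\tag{1.8}$$
Itô's formula gives non-explosion and (L).

The laws of the solution of (1.1), over all covariance scenarios, are exactly $\mathcal P_x$. One inclusion is clear. For the other, select $Q_t$, write the martingale part of $X$ as $\int\sigma Q_t^{1/2}dB'$ with $B'$ a Brownian motion, set $B=\int Q_t^{1/2}dB'$, and use pathwise uniqueness. This gives the following.

**Corollary D.** *Let* (1.1) *have locally Lipschitz coefficients and satisfy* (1.8) *with $\mathcal R(0)<\infty$. Suppose its generators have the form* (1.7) *for fields satisfying* (H) *and* (R)*. Then it has a unique tight invariant sublinear expectation, and* (1.4) *holds. If $\phi$ is linear,* (1.5) *holds.*

**Elliptic equations.** Take $V_0=0$ and $V_i=\partial_i$, so that (H) and (R) are automatic. With $U=|x|^2$ and linear $\phi$ we recover the convergence theorems of [ZZ2, §§7–8]. We need no growth condition on the coefficients, and no moment condition for uniqueness. This includes the extension to polynomial drifts left open in the introduction of [ZZ2].

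**Stratonovich equations.** If $\mathcal Q$ consists of positive definite matrices, every equation $dX=V_0\,dt+V_i\circ dB^i$ has generators of the form (1.7).

**A highly degenerate example.** Consider the Lorenz-96 system, with indices in $\mathbb Z/d\mathbb Z$, $d\ge4$, and only two forced coordinates:
$$dX^j=\big((X^{j+1}-X^{j-2})X^{j-1}-X^j\big)dt+1_{\{j=1,2\}}(\sigma(X)\,dB)^j.$$
Let $\sigma$ be a bounded, locally Lipschitz, everywhere invertible $2\times2$ matrix, and let $\mathcal Q$ consist of positive definite matrices. Take $V_0$ to be the drift, $V_1=\partial_1$ and $V_2=\partial_2$.

Then $[\partial_{j-1},[\partial_{j-2},V_0]]=-\partial_j$, which gives (H). The identity $\langle x,V_0(x)\rangle=-|x|^2$ gives (R) with $x_*=0$, and (1.8) with $U=|x|^2$ and $\phi(v)=2v$. So the exponential bound (1.5) holds for every $d\ge4$.

The form (1.7) confines drift uncertainty to the noise directions. We make no claim without this restriction.

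### 1.5 Method

The main step is an entropy bound for occupation measures (§3). The strategy of bounding the entropy of an adjoint solution by a square function of the coefficients is that of [L+]; see also [HZ]. In place of their explicit smoothing flow, we freeze the coefficients on control balls and run a Campanato iteration in a weak norm.

Freezing with respect to the measure itself is in the spirit of De Philippis and Rindler [DR], and our weak norms resemble Tolsa's $\alpha$-numbers [To]. Section 4 adapts the ink-spots argument of [KS]. Section 6 uses the weighted seminorm of [HM] and an interpolation in the spirit of [CM].

## 2. Classical tools

In §§2–4, constants depend only on the fields $W_j$, on $\mathcal K$ and on $\Lambda$, unless indicated. All control balls have small radius and centre in a fixed compact neighbourhood of $\mathcal K$. We write $D_\rho$ for the Euclidean ball of radius $\rho$ about $0$, and $\ell$ or $|\cdot|$ for Lebesgue measure.

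### 2.1 Control balls

Fix an open Euclidean ball $\Omega\supset\mathcal K$. Give $W_0$ weight 2 and $W_1,\dots,W_m$ weight 1. Let $W_0,\dots,W_q$ list all iterated brackets of weight $d_j\le\kappa$, where $\kappa\ge2$ is large enough that they span on $\overline\Omega$.

Let $\mathsf d(z,z')$ be the infimum of those $r$ for which a curve in $\Omega$ joins $z$ to $z'$ in unit time with velocity $\sum c_j(t)r^{d_j}W_j$, where $\sum c_j^2\le1$. Write $B$ and $\bar B$ for the open and closed balls.

We use the theorem of Nagel, Stein and Wainger [NSW], in the form stated in [SS, §7.1].

* **(G1)** $\mathsf d$ is a metric inducing the Euclidean topology. Locally, $\mathsf d(z,z')\le C|z-z'|^{1/\kappa}$ and $|B(z,2r)|\le C|B(z,r)|$.

* **(G2)** There are smooth embeddings $\Phi=\Phi_{z,r}:D_1\to B(z,r)$ with $\Phi(0)=z$ such that $J=|\det d\Phi|/|B(z,r)|$ lies in $[1/C,C]$. The fields $Y_j=\Phi^*(r^{d_j}W_j)$ are bounded in every $C^k(D_1)$, and some $n\times n$ minor of $(Y_0,\dots,Y_q)$ is bounded away from zero. All bounds are uniform in $z$ and $r$.

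We record some consequences. Transporting curves by $\Phi$ gives, for $|y|\le3/4$ and $\delta\le c$,
$$\Phi(y+D_{c\delta^\kappa})\subset B(\Phi(y),\delta r)\subset\Phi(y+D_{C\delta}).\tag{2.1}$$
The identity $Y_j\log J=(r^{d_j}\operatorname{div}W_j)\circ\Phi-\operatorname{div}Y_j$ gives $|\nabla J|\le C$.

Fix an integer $N>n/2+3$. Let $\|f\|_r$ be the sum of the sup norms of all derivatives of $f$ of order $0,\dots,N$ along the fields $r^{d_j}W_j$. For $f$ supported in $\Phi(D_1)$, this norm is comparable to $\|f\circ\Phi\|_{C^N}$. Bounds on the terms of order $0$ and $1$ give a $\mathsf d$-Lipschitz bound of order $1/r$.

Every ball has a **cutoff** $\chi\in C_c^\infty(B(z,2r))$ with $1_{B(z,r)}\le\chi\le1$ and $\|\chi\|_r\le C$. To construct it, push a Euclidean bump function forward by $\Phi_{w,r/2}$, sum over $w$ in a $cr$-net of $B(z,r)$, and truncate smoothly.

### 2.2 The subelliptic estimate

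Let $\mathcal L=Y_0+\frac12\bar a^{ij}Y_iY_j$, where $\bar a$ is a constant symmetric matrix obeying the local bounds in (1.2). The theorem of Hörmander and Kohn [Hö, Ko] gives, for $\mathcal A\in\{\mathcal L,\mathcal L^*\}$ and $s,s'\ge0$,
$$\|\zeta v\|_{H^s}\le C\big(\|\zeta'\mathcal Av\|_{H^s}+\|\zeta'v\|_{H^{-s'}}\big).\tag{2.2}$$
Here $v$ is a distribution, $\zeta,\zeta'\in C_c^\infty(D_1)$, and $\zeta'=1$ near $\operatorname{supp}\zeta$. The constant depends on $s,s',\zeta,\zeta'$, on finitely many derivatives of the fields, and on a lower bound for a minor of their brackets. By (G2) it is uniform in $z$, $r$ and $\bar a$.

**Lemma 2.1.** *Let $\rho$ be sufficiently small. Suppose a distribution $w$ on $D_\rho$ satisfies*
$$|\langle w,u\rangle|\le e\|u\|_{H^{2N}},\qquad|\langle w,\mathcal Lu\rangle|\le\Delta\|u\|_{H^N}\qquad(u\in C_c^\infty(D_\rho)).$$
*Then $w=w_1+g$, where $\|w_1\|_{H^{-N}}\le C\Delta$ and $\|g\|_{C^1(D_{\rho/2})}\le C_\rho(e+\Delta)$.*

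*Proof.* For such $u$, (2.2) gives $\|u\|_{H^N}\le C(\|\mathcal Lu\|_{H^N}+\|u\|_{L^2})$. For small $\rho$, Poincaré's inequality absorbs the last term. By Hahn–Banach, the functional $\mathcal Lu\mapsto\langle w,\mathcal Lu\rangle$ therefore extends to some $w_1\in H^{-N}(\mathbb R^n)$ of norm at most $C\Delta$.

Then $g=w-w_1$ solves $\mathcal L^*g=0$ in $D_\rho$. Apply (2.2) with $s=N$ and $s'=2N$, followed by Sobolev embedding. ∎

### 2.3 Accessibility

We use Krener's theorem in the form given by its proof ([Kr]; [AS, Ch. 8]). Suppose $Y_0,\dots,Y_m$ satisfy the bracket condition on an open set $O\ni y_0$. Then there are $G_1,\dots,G_n\in\{Y_0,Y_0+Y_1,\dots,Y_0+Y_m\}$ such that
$$t\mapsto e^{t_nG_n}\cdots e^{t_1G_1}y_0$$
has invertible differential at some $t\in(0,1)^n$ whose trajectory stays in $O$. The inverse function theorem with parameters then gives:

* **(K)** There are a neighbourhood $O_1$ of $y_0$ and a nonempty open set $O_2$ such that every point of $O_1$ can be steered to every point of $O_2$, inside $O$, in time at most $n$, with $|u|\le1$. The same sets work for all sufficiently $C^2$-close systems.

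Applying this to $-Y_0,\dots,-Y_m$ gives the analogous statement for steering from some open set to a neighbourhood of $y_0$.

## 3. Non-concentration of adjoint solutions

**Proposition 3.1.** *Let $B_0=B(z_0,R)$. Let $\mu$ be a positive measure on $\bar B_0$ of mass at most $1$, and $\sigma$ a signed measure of total variation at most $2R^{-2}$. Let $a,\beta$ be Borel functions obeying the local bounds in* (1.2)*. Suppose*
$$\int\big(W_0f+\beta^iW_if+\tfrac12a^{ij}W_iW_jf\big)\,d\mu=\sigma(f)\qquad(f\in C_c^\infty).\tag{3.1}$$
*Then for every Borel set $A$ and every $L>1$,*
$$\mu(A)\le L\frac{|A|}{|B_0|}+\frac C{\log L}.$$

*Proof.* **Step 0: notation.** Using (2.1), fix $\rho$ so that Lemma 2.1 applies and $\Phi_{z,r}(D_\rho)\subset B(z,r/20)$. Then fix $\epsilon\le1/20$ with $B(z,\epsilon r)\subset\Phi_{z,r}(D_{\rho/4})$.

A small $\theta\le1/2$ will be chosen in Step 3. Until then, $C$ is independent of $\theta$, while $C_\theta$ may depend on it.

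Let $r_k=\theta^kR$, and let $\mathcal N_k$ be a maximal $\epsilon r_k$-separated subset of $B(z_0,2R)$. We regard the $\mathcal N_k$ as disjoint index sets. For $z\in\mathcal N_k$ put $B_z=B(z,r_k)$. At each level these balls have overlap at most $C$.

Normalising cutoffs gives smooth functions $\eta_z\ge0$, supported in $B(z,2\epsilon r_k)$, with
$$\|\eta_z\|_{r_k}\le C,\qquad\ell(\eta_z)\ge c|B_z|,\qquad\sum_{z\in\mathcal N_k}\eta_z\le1,$$
and with the sum equal to $1$ on $B(z_0,2R)$. For a signed measure $\pi$ put
$$[\pi]_z=|B_z|^{-1}\sup\{|\pi(\psi)|:\psi\in C_c^\infty(B_z),\ \|\psi\|_{r_k}\le1\}.$$
Define the local density, the excess and the inner mass by
$$\lambda_z=\frac{\mu(\eta_z)}{\ell(\eta_z)},\qquad e_z=[\mu-\lambda_z\ell]_z,\qquad\mu_z=\mu(B(z,r_k/2)).$$
Testing against $\eta_z$, and against a cutoff of $B(z,r_k/2)$, gives
$$|\lambda_z-\lambda|+e_z\le C[\mu-\lambda\ell]_z\qquad(\lambda\in\mathbb R),\tag{3.2}$$
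$$c\,\mu_z\le|B_z|(\lambda_z+e_z)\le C\mu(B_z).\tag{3.3}$$

**Step 1: the oscillations of $a$ are square summable.** For $z\in\mathcal N_k$, let $\mathcal G_z$ be the set of functions $g$ that vanish outside $B(z,r_k/10)$, are $1/r_k$-Lipschitz for $\mathsf d$, and satisfy $|g|\le1$ and $\mu(g)=0$. Put
$$\gamma_z=\max_{i,j}\sup_{g\in\mathcal G_z}|\mu(ga^{ij})|.$$
We claim that, with the convention $0/0=0$,
$$\sum_k\sum_{z\in\mathcal N_k}\gamma_z^2/\mu_z\le C.\tag{3.4}$$

Choose any $g_z\in\mathcal G_z$. Let $z\in\mathcal N_k$ and $z'\in\mathcal N_l$ with $l\ge k$. Since $\mu(g_{z'})=0$,
$$|\mu(g_zg_{z'})|=\big|\mu\big((g_z-g_z(z'))g_{z'}\big)\big|\le\theta^{l-k}\mu(B(z',r_l/10)).$$
The left side vanishes unless $B(z',r_l/10)\subset B(z,r_k/2)$.

Now fix $z$ and sum over all other indices. By bounded overlap, the level $j\ge0$ steps finer than $z$ contributes at most $C\theta^j\mu_z$. The level $j$ steps coarser contains boundedly many nonzero terms, each at most $\theta^j\mu_z$. Hence
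$$\sum_{z'}|\mu(g_zg_{z'})|\le C\mu_z.$$
By Schur's test with weights $\mu_z^{1/2}$, the Gram matrix of the functions $g_z/\mu_z^{1/2}$ in $L^2(\mu)$ is bounded on $l^2$. Therefore $\sum_z|\mu(g_zF)|^2/\mu_z\le C\mu(F^2)$ for all $F\in L^2(\mu)$. Taking $F=a^{ij}$ proves (3.4).

**Step 2: decay of the excess.** Assign to each $z'\in\mathcal N_{k+1}$ a parent $z\in\mathcal N_k$ with $\mathsf d(z,z')<\epsilon r_k$. Write $r=r_k$ and
$$\Delta_z=\frac{\gamma_z+r\mu(B_z)+r^2|\sigma|(B_z)}{|B_z|}.$$
We claim that
$$e_{z'}\le C_1\theta e_z+C_\theta\Delta_z,\qquad|\lambda_{z'}-\lambda_z|\le C_1e_z+C_\theta\Delta_z,\tag{3.5}$$
with $C_1\ge1$ independent of $\theta$.

Let $\chi$ be a cutoff of $B(z,r/20)$. Put $\bar a=\mu(\chi a)/\mu(\chi)$, or $\bar a=I$ if $\mu(\chi)=0$. Let $\Phi=\Phi_{z,r}$ and
$$\bar L=W_0+\tfrac12\bar a^{ij}W_iW_j,\qquad\mathcal L=\Phi^*(r^2\bar L).$$
For $u\in C_c^\infty(D_\rho)$ write $f=u\circ\Phi^{-1}$, and define
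$$\langle w,u\rangle=|B_z|^{-1}(\mu-\lambda_z\ell)(f).$$
Then $|\langle w,u\rangle|\le Ce_z\|u\|_{C^N}\le Ce_z\|u\|_{H^{2N}}$. By (3.1),
$$|B_z|\langle w,\mathcal Lu\rangle=r^2\sigma(f)-r^2\mu(\beta^iW_if)-\tfrac12\mu\big((a-\bar a)^{ij}r^2W_iW_jf\big)-\lambda_zr^2\ell(\bar Lf).$$

The first two terms are at most $C\big(r^2|\sigma|(B_z)+r\mu(B_z)\big)\|u\|_{C^1}$ in absolute value. One integration by parts gives $r^2|\ell(\bar Lf)|\le Cr|B_z|\|u\|_{C^1}$. By (3.3), the last term is thus at most $Cr\mu(B_z)\|u\|_{C^1}$.

For the third term, fix $i,j$ and put $F=r^2W_iW_jf$, so that $|F|\le\|F\|_\infty\chi$. The term vanishes if $\mu(\chi)=0$. Otherwise
$$\mu\big((a-\bar a)^{ij}F\big)=\mu(a^{ij}\tilde F),\qquad\tilde F=F-\chi\frac{\mu(F)}{\mu(\chi)},$$
and $\tilde F\in C\|u\|_{C^3}\,\mathcal G_z$. So the third term is at most $C\gamma_z\|u\|_{C^3}$.

Altogether $|\langle w,\mathcal Lu\rangle|\le C\Delta_z\|u\|_{H^N}$. Lemma 2.1 gives a decomposition $w=w_1+g$.

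Let $y'=\Phi^{-1}(z')\in D_{\rho/4}$ and $\lambda=\lambda_z+(g/J)(y')$. Take $\psi\in C_c^\infty(B_{z'})$ with $\|\psi\|_{\theta r}\le1$. By (2.1), for small $\theta$ the function $u=\psi\circ\Phi$ is supported in $y'+D_{C\theta}\subset D_{\rho/2}$, and $\|u\|_{H^N}\le C_\theta$. We have
$$(\mu-\lambda\ell)(\psi)=|B_z|\langle w_1,u\rangle+|B_z|\int\Big(\frac gJ-\frac gJ(y')\Big)uJ\,dy.$$
The first term is at most $C_\theta\Delta_z|B_{z'}|$, by doubling. The second is at most $C\theta(e_z+\Delta_z)\,\ell(|\psi|)$, and $\ell(|\psi|)\le|B_{z'}|$. Hence
$$[\mu-\lambda\ell]_{z'}\le C\theta e_z+C_\theta\Delta_z.$$
Since $|\lambda-\lambda_z|\le C(e_z+\Delta_z)$, (3.2) gives (3.5).

**Step 3: summation over scales.** Put $\Psi(e,\lambda)=e^2/(e+\lambda)$. For a parent $z$ and child $z'$, abbreviate the quantities in (3.5) as $e,\lambda,e',\lambda'$ and $\Delta=C_\theta\Delta_z$. Put $s=e+\lambda$. We claim
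$$\Psi(e',\lambda')\le C\theta\,\Psi(e,\lambda)+C_\theta\Psi(\Delta,s).\tag{3.6}$$
There are three cases.

* Suppose $\lambda\ge2(C_1e+\Delta)$. Then $\lambda'\ge\lambda/2\ge s/3$ and $\Delta\le s$. So $\Psi(e',\lambda')\le6(C_1^2\theta^2e^2+\Delta^2)/s$, which gives (3.6).
* Suppose $\lambda<2(C_1e+\Delta)$ and $\Delta\le\theta e$. Then $s\le5C_1e$. So $\Psi(e',\lambda')\le e'\le2C_1\theta e\le10C_1^2\theta\,\Psi(e,\lambda)$.
* Suppose $\lambda<2(C_1e+\Delta)$ and $\Delta>\theta e$. Then $s\le5C_1\Delta/\theta$. So $\Psi(e',\lambda')\le e'\le2C_1\Delta\le C_\theta\Psi(\Delta,s)$.

By Cauchy–Schwarz, $\Psi(x+y,s)\le x^2/s+y$. Together with (3.3), this gives
$$|B_z|\Psi(\Delta,s)\le C_\theta\big(\gamma_z^2/\mu_z+r_k\mu(B_z)+r_k^2|\sigma|(B_z)\big).$$
By (3.4) and bounded overlap, the sum of the right side over all $k$ and $z$ is at most $C_\theta$.

Let $\Sigma_k=\sum_{z\in\mathcal N_k}|B_z|\Psi(e_z,\lambda_z)$. The children of $z$ satisfy $\sum|B_{z'}|\le C|B_z|$. So (3.6) yields
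$$\Sigma_{k+1}\le C\theta\,\Sigma_k+b_k,\qquad\sum_kb_k\le C_\theta.$$
Also $\Sigma_0\le C$ by (3.3). Now fix $\theta$ with $C\theta\le1/2$. We obtain
$$\sum_k\Sigma_k\le C.\tag{3.7}$$

**Step 4: entropy.** Put
$$\mathrm{Ent}_k=\sum_{z\in\mathcal N_k}\mu(\eta_z)\log(|B_0|\lambda_z).$$
Then $\mathrm{Ent}_0\le C$. In the following sums, $z\in\mathcal N_k$ has $\lambda_z>0$, and $z'\in\mathcal N_{k+1}$. Since $\log x\le x-1$,
$$\mathrm{Ent}_{k+1}-\mathrm{Ent}_k\le\sum_{z,z'}\mu(\eta_z\eta_{z'})\frac{\lambda_{z'}-\lambda_z}{\lambda_z}.$$

Write $\mu(\eta_z\eta_{z'})=\lambda_z\ell(\eta_z\eta_{z'})+\delta_{zz'}$. When $\lambda_z>0$, the support of $\eta_z$ lies in $B(z_0,2R)$, where $\sum\eta_{z'}=1$. So the first part contributes
$$\sum_{z,z'}\ell(\eta_z\eta_{z'})(\lambda_{z'}-\lambda_z)\le\sum_{z'}\mu(\eta_{z'})-\sum_z\mu(\eta_z)=0.$$

For each $z$, boundedly many $z'$ have $\eta_z\eta_{z'}\not\equiv0$, and these $\eta_{z'}$ are supported in $B_z$. For such $z'$, the definitions of $e_z$ and $\lambda_z$ give
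$$|\lambda_{z'}-\lambda_z|\le Ce_z,\qquad|\delta_{zz'}|\le C|B_z|\min(e_z,\lambda_z).$$
Since $e\min(e,\lambda)/\lambda\le2\Psi(e,\lambda)$, we get $\mathrm{Ent}_{k+1}-\mathrm{Ent}_k\le C\Sigma_k$. By (3.7), $\mathrm{Ent}_k\le C$ for all $k$.

Let $\varrho_k=\sum_{z\in\mathcal N_k}\lambda_z\eta_z$. The measures $\varrho_k\ell$ converge weakly to $\mu$. Jensen's inequality gives
$$\int\varrho_k\log(|B_0|\varrho_k)\le\mathrm{Ent}_k.$$
The negative part of the integrand has integral at most $|B(z_0,2R)|/|B_0|\le C$. Thus $\int\varrho_k\log^+(|B_0|\varrho_k)\le C$.

For open $A$, splitting at the level $|B_0|\varrho_k=L$ gives
$$\mu(A)\le\liminf_k\int_A\varrho_k\le L|A|/|B_0|+C/\log L.$$
Outer regularity extends this to Borel sets. ∎

## 4. Proof of Theorem C

Let $F$ be Borel, $A$ compact and $O$ open. Write "$F\xrightarrow{p}A$ in $O$" if every admissible process with $Z_0\in F$ hits $A$ before leaving $O$ with probability at least $p$. The initial point may be random.

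Admissibility is preserved by restarting at a stopping time and conditioning on an event known at that time. Therefore arrows compose, with their probabilities multiplied, and they are stable under finite unions of starting sets.

**Lemma 4.1.** *There are $\epsilon_0,p_0>0$ such that, if $A$ is compact and $|B(z,r)\setminus A|\le\epsilon_0|B(z,r)|$, then $B(z,r/2)\xrightarrow{p_0}A$ in $B(z,r)$.*

We call such a ball **$A$-full**.

*Proof.* Let $\tau$ be the minimum of $r^2$ and the exit time from $B(z,r)$. Put
$$\mu(f)=r^{-2}E\int_0^\tau f(Z_t)\,dt,\qquad\sigma(f)=r^{-2}E[f(Z_\tau)-f(Z_0)].$$
Let $a(\cdot)$ and $\beta(\cdot)$ be the densities, with respect to $\mu$, of the occupation measures weighted by $a_t$ and $\beta_t$. They obey the same local bounds, and Itô's formula gives (3.1).

Apply (3.1) to a cutoff $\chi$ of $B(z,r/2)$. This gives $1-E\chi(Z_\tau)\le C\mu(1)$. Also $E\chi(Z_\tau)\le P(\tau=r^2)\le\mu(1)$. Hence $\mu(1)\ge c$.

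By Proposition 3.1, $\mu(B(z,r)\setminus A)\le c/2$ if $\epsilon_0$ is small. The hitting probability is then at least $\mu(A)\ge c/2$. ∎

The next lemma is a uniform version of the Stroock–Varadhan support theorem. Its proof uses a transformation of Doss–Sussmann type.

**Lemma 4.2.** *Let $dZ=Y_0\,dt+Y_i\circ dM^i$, and let $\dot\gamma=Y_0+u^iY_i$ on $[0,t_1]$ with $u$ deterministic. Suppose that $t_1$, $|u|$, $|\beta|$, $\|a\|$, $\|a^{-1}\|$ and the $C^4$ norms of the fields are at most $\Lambda_1$. For each $\delta\in(0,1)$ there are $\delta',p>0$, depending only on $\delta$, $\Lambda_1$ and the dimensions, such that $|Z_0-\gamma_0|\le\delta'$ implies*
$$P\Big(\sup_{t\le t_1}|Z_t-\gamma_t|<\delta\Big)\ge p.$$

The hypotheses on $Z$ are used only until $|Z-\gamma|$ reaches $\delta$. So the lemma applies locally, after cutting off the fields.

*Proof.* Put $\xi_t=M_t-M_0-\int_0^tu\,ds$. Define
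$$F(y,\xi)=\exp(-\xi^iY_i)(y),\qquad\hat Y_i=Y_i+\partial_{\xi^i}.$$
The map $F$ is constant along each curve $s\mapsto(\exp(s\xi^iY_i)y,\,s\xi)$. Differentiating at $s=1$ gives $\xi^i\hat Y_iF=0$ everywhere. Differentiating once and twice at $s=0$ shows that $\hat Y_iF$ and $(\hat Y_i\hat Y_j+\hat Y_j\hat Y_i)F$ vanish at $\xi=0$. They are therefore $O(|\xi|)$ for $|\xi|\le1$.

Choose $\eta\le1$ so that $|F(y,\xi)-y|\le\delta/3$ for $|\xi|\le\eta$. Let $\tau$ be the first time that $|\xi_t|=\eta$ or $|Z_t-\gamma_t|=\delta$, capped at $t_1$.

For $k\ge1$, Girsanov's theorem gives a measure $P_k$ under which, up to time $\tau$,
$$d\xi=-k\xi\,dt+d\tilde M,$$
where $\tilde M$ is a martingale with bracket $a\,dt$. The change of drift and $a^{-1}$ are bounded, so $E(dP_k/dP)^2\le C_k$. Itô's formula for $|\xi|^2$ and $|\xi|^4$ gives
$$E_k\int_0^\tau|\xi|^2dt\le C/k,\qquad E_k|\xi_\tau|^4\le C/k.$$

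Let $\Xi=F(Z,\xi)$. In Itô's formula for $\Xi$, the term $-k\xi^i\hat Y_iF$ vanishes. Hence, with constants independent of $k$,
$$d\Xi=(Y_0+u^iY_i)(\Xi)\,dt+O(|\xi|)\,dt+O(|\xi|)\,d\tilde M.$$
The inequalities of Doob and Gronwall give $E_k\sup_{t\le\tau}|\Xi_t-\gamma_t|^2\le C(\delta'^2+1/k)$.

Take $\delta'$ small and $k$ large. With $P_k$-probability at least $1/2$, we then have $|\xi_\tau|<\eta$ and $\sup_{t\le\tau}|\Xi_t-\gamma_t|<\delta/3$. On this event $\tau=t_1$ and $\sup|Z-\gamma|<\delta$. By Cauchy–Schwarz, its $P$-probability is at least $1/(4C_k)$. ∎

**Lemma 4.3.** *There is $\nu\in(0,1/4)$ such that each ball $B(z,r)$ contains balls $B^\pm=B(z^\pm,\nu r)$ with the following property. For each $\delta\in(0,1)$ there is $p>0$, independent of $z$ and $r$, such that, in $B(z,r)$,*
$$B^-\xrightarrow{p}\bar B(z,\delta r),\qquad B(z,\nu r)\xrightarrow{p}\bar B(w,\delta r)\quad\text{for all }w\in B^+.$$

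*Proof.* By (G2), the rescaled systems $(Y_0,\dots,Y_m)$ form a precompact family in $C^\infty_{\rm loc}(D_1)$, and every limit satisfies the bracket condition. Apply (K) in both directions, with $O=D_{1/2}$, and take a finite cover of the closure of this family.

We obtain a uniform $\delta_0>0$ and, for each system, points $y^\pm$ with two properties. Every point of $y^-+D_{\delta_0}$ can be steered to $0$. Every point of $D_{\delta_0}$ can be steered to every point of $y^++D_{\delta_0}$. The trajectories stay in $D_{1/2}$, take time at most $n$, and have $|u|\le1$.

Put $z^\pm=\Phi(y^\pm)$. By (2.1), we can choose $\nu$ so that $B^\pm\subset\Phi(y^\pm+D_{\delta_0})$ and $B(z,\nu r)\subset\Phi(D_{\delta_0})$.

The process $\Phi^{-1}(Z_{r^2t})$ solves the rescaled equation driven by $r^{-1}M_{r^2t}$, whose coefficients are $a$ and $r\beta$. Apply Lemma 4.2 with tube radius $c\delta^\kappa$, after splitting the starting set into finitely many pieces of diameter at most $\delta'$. Then use (2.1). ∎

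*Proof of Theorem C.* Put $L=4/\nu$. Suppose $B(w,s)$ is $A$-full. Apply Lemma 4.3 to $B(w,Ls)$ with target $\bar B(w,s/4)$, and then Lemma 4.1. This gives a ball $\bar B(w',2s)\subset B(w,Ls)$ with
$$\bar B(w',2s)\xrightarrow{p_1}A\quad\text{in }B(w,Ls),$$
where $p_1>0$ is a fixed constant. Call $B(w',2s)$ the *successor* of $B(w,s)$.

**Claim.** There is $c_1>0$ such that, for every compact $A$ with $|A|>0$ and every small $s_*>0$, one of the following holds within the open $2Ls_*$-neighbourhood of $A$:

* (i) $\bar B(w,s_*)\xrightarrow{p_1}A$ for some $w$;
* (ii) $A'\xrightarrow{p_1}A$ for some compact $A'$ with $|A'|\ge(1+c_1)|A|$.

By Lebesgue's density theorem for doubling measures, almost every $y\in A$ is the centre of an $A$-full ball of radius less than $s_*$. Starting from this ball, take successors as long as the current ball is $A$-full and has radius less than $s_*$.

The chain ends at a ball $B(w_y,s_y)$ with $s_y<2s_*$. Since the radii double, summing the displacements gives
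$$\bar B(w_y,s_y)\subset B(y,Ls_y),\qquad\bar B(w_y,s_y)\xrightarrow{p_1}A\ \text{ in }B(y,Ls_y).$$
If some $s_y\ge s_*$, then (i) holds. Otherwise no final ball is $A$-full, so by doubling
$$|B(w_y,s_y)\setminus A|\ge c\,|B(y,5Ls_y)|.$$
Vitali's covering lemma gives finitely many disjoint balls $B(y,Ls_y)$ with $\sum|B(y,5Ls_y)|\ge|A|/2$. Let $A'$ be the union of $A$ and the corresponding balls $\bar B(w_y,s_y)$. Then (ii) holds, and the claim is proved.

Now let $R=\nu r/4$ and $B^*=B(z^+,R)$. By doubling, choose an integer $k=k(\delta)$ with
$$(1+c_1)^k\delta|B^*|>|B(z^+,2R)|,$$
and put $s_*=R/(2L(k+1))$. Apply the claim repeatedly, starting from $A$.

During the first $k$ steps, everything stays in $B(z^+,2R)\subset B^+$. So (ii) cannot occur $k$ times, and (i) occurs at one of these steps. Composing the arrows gives $\bar B(w,s_*)\xrightarrow{p_1^k}A$ in $B^+$ for some $w\in B^+$.

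The ratio $s_*/r$ depends only on $\delta$. The second arrow of Lemma 4.3 therefore completes the proof. ∎

## 5. Regularity and local mixing

Consider a model satisfying (H). Take $W_0=\partial_s+V_0$ and $W_i=V_i$ on $\mathbb R^{1+d}$. The space-time processes $(s+v,X_v)_{v\ge0}$ are admissible for these fields.

Fix $t>0$ and a bounded Borel $f$. Put $u(s,x)=T_{t-s}f(x)$ for $s\le t$. Suppose $F\xrightarrow{p}A$ in $O$, where $A\subset O\subset\{s<t\}$. Apply (1.3) at the hitting time of the closed set $A\cup O^c$. On $F$ this gives
$$(1-p)\inf_{\overline O}u+p\inf_Au\ \le\ u\ \le\ (1-p)\sup_{\overline O}u+p\sup_Au.$$
Hence
$$\operatorname{osc}_Fu\le(1-p)\operatorname{osc}_{\overline O}u+p\operatorname{osc}_Au.\tag{5.1}$$

*Proof of Theorem A(1).* Let $\bar B(z,r)\subset\{s<t\}$, and let $u_*$ be the midpoint of the range of $u$ on this ball. One of the sets $\{u\le u_*\}$ and $\{u\ge u_*\}$ contains a compact $A\subset B^*$ with $|A|\ge|B^*|/4$. Theorem C and (5.1) give
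$$\operatorname{osc}_{B(z,\nu r)}u\le\big(1-\tfrac12p(\tfrac14)\big)\operatorname{osc}_{\bar B(z,r)}u.$$
Iterating and using (G1) gives the Hölder estimate. ∎

In particular, $(T_t)$ is a semigroup on the bounded Borel functions.

**Proposition 5.1.** *Assume* (H) *and* (R)*. For every compact $S\subset\mathbb R^d$ there are an integer $n_0$ and $\varepsilon\in(0,1)$ such that $\operatorname{osc}_ST_{n_0}f\le(1-\varepsilon)\operatorname{osc}f$ for all bounded Borel $f$.*

*Proof.* Apply (K) in space-time at $(0,x_*)$. It gives an open $O_1\ni x_*$, a point $x'$ and an open interval $I\subset(0,\infty)$ such that every point of $O_1$ can be steered to $x'$ in any prescribed time in $I$.

By (R), $x'$ can be steered into $O_1$ in some time $s'$. So $x'$ can be steered to itself in any time in $I+s'$. By concatenation, it can be steered to itself in any sufficiently large time.

By (R), continuous dependence and compactness, all points of $S$ can be steered into $O_1$ within a bounded time. Hence, for a large integer $n_0$, every point of $S$ can be steered to $x'$ in time exactly $n_0-1$.

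Take $t=n_0$. By Theorem A(1), the point $(n_0-1,x')$ has a compact neighbourhood $A\subset\{s<n_0\}$, independent of $f$, with $\operatorname{osc}_Au\le\frac12\operatorname{osc}f$. Lemma 4.2 and a finite cover of $S$ give $\{0\}\times S\xrightarrow{p}A$ in $\{s<n_0\}$ for some $p>0$. Now (5.1) gives the result with $\varepsilon=p/2$. ∎

## 6. Proof of Theorem B

For a sublinear Markov operator $\Pi$, put
$$\delta_\Pi(x,y)=\sup_{\operatorname{osc}g\le1}|\Pi g(x)-\Pi g(y)|\le1.$$

**Lemma 6.1.** *Let $f$ be bounded, $s\ge0$, and $w\ge0$ measurable. If $|f(x)-f(y)|\le s+w(x)+w(y)$ for all $x,y$, then*
$$|\Pi f(x)-\Pi f(y)|\le s\,\delta_\Pi(x,y)+\Pi w(x)+\Pi w(y).$$

*Proof.* With $c=\sup(f-w-s/2)$ we have $|f-c|\le s/2+w$. Truncating $f-c$ at $\pm s/2$ gives $f=c+f_1+f_2$, with $|f_1|\le s/2$ and $|f_2|\le w$. By sublinearity, $|\Pi f-c-\Pi f_1|\le\Pi|f_2|\le\Pi w$. ∎

We use repeatedly that $\phi$ is subadditive and that $\phi(v)/v$ is nonincreasing. In particular, $H(t+1)\le e^{\phi(1)}H(t)$.

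*Proof of part 1.* Put $A=\max(1,4n_0K/\varepsilon)$, and define
$$\omega(x,y)=A+U(x)+U(y),\qquad s_n=\sup_{x,y}\frac{|T^nf(x)-T^nf(y)|}{\omega(x,y)}.$$
For $n\ge n_0$, let $\bar s=\max_{1\le j\le n_0}s_{n-j}$. We claim that
$$|T^nf(x)-T^nf(y)|\le\bar s\,\big(\omega-2c_2\phi(\omega)\big),\qquad\omega=\omega(x,y),\tag{6.1}$$
for a constant $c_2>0$, which we may take so small that $2c_2\phi(1)<1$.

Suppose first that $x,y\in S$. Apply Lemma 6.1 with $\Pi=T^{n_0}$, using $T^{n_0}U\le U+n_0K$. The left side of (6.1) is at most
$$\bar s(\omega-\varepsilon A+2n_0K)\le\bar s(\omega-\varepsilon A/2).$$
This suffices, because $\omega$ is bounded on $S\times S$.

Otherwise $D:=c_0\phi(U(x))+c_0\phi(U(y))>R$. Lemma 6.1 with $\Pi=T$ gives the bound
$$\bar s(\omega-D+2K)\le\bar s\big(\omega-(1-2K/R)D\big).$$
Since $\phi(\omega)\le\phi(A)+D/c_0\le CD$, this proves (6.1).

Now let $\operatorname{osc}f\le1$, so that every $s_n\le1$. Suppose $\bar s\le1/L$ with $L\ge1$. If $\omega\le2L$, then (6.1) bounds the ratio defining $s_n$ by $L^{-1}(1-c_2\phi(L)/L)$. If $\omega>2L$, that ratio is at most $1/(2L)$. In both cases
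$$s_n\le\frac1{L+c_2\phi(L)}.$$

Define $L_0=1$ and $L_{k+1}=L_k+c_2\phi(L_k)$. By induction, $s_n\le1/L_k$ for $n\ge kn_0$. Since $L_{k+1}\le2L_k$, we have $\int_{L_k}^{L_{k+1}}dv/\phi(v)\ge c_2/2$. Thus $L_k\ge H(c_2k/2)$, and
$$s_n\le C/H(cn).$$

Fix a point $x_0$. By sublinearity,
$$|T^{n+1}f(x_0)-T^nf(x_0)|\le T\big(|T^nf-T^nf(x_0)|\big)(x_0)\le Cs_n.$$
These bounds are summable because $\mathcal R(0)<\infty$. So $\mathcal Ef=\lim_nT^nf(x_0)$ exists, and
$$|T^nf(x)-\mathcal Ef|\le C(1+U(x))s_n+C\sum_{j\ge n}s_j.\tag{6.2}$$
This proves (1.4).

If $\phi$ is linear, (6.1) gives $s_n\le(1-c)\bar s$ for every bounded $f$. Also $s_j\le C\|f/(1+U)\|_\infty$ for $j<n_0$. Then (6.2) gives (1.5).

The limit $\mathcal E$ is an invariant sublinear expectation. It is tight, because
$$\mathcal E1_{\{U>L\}}\le\frac{U(x_0)+nK}L+o(1),$$
where $o(1)\to0$ as $n\to\infty$, uniformly in $L$.

Finally, let $\mathcal E'$ be tight and invariant, and let $\operatorname{osc}f\le1$. Then
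$$|\mathcal E'f-\mathcal Ef|\le\mathcal E'|T^nf-\mathcal Ef|\le\sup_{\{U\le L\}}|T^nf-\mathcal Ef|+\mathcal E'1_{\{U>L\}}.\tag{6.3}$$
Letting $n\to\infty$ and then $L\to\infty$ gives $\mathcal E'=\mathcal E$. ∎

*Proof of part 2.* On $\{0,1,2,\dots\}$ put $U(k)=H(k)$ and $p_k=1/(2H(k))$. Define
$$Tf(k)=f(k-1)\quad(k\ge1),\qquad Tf(0)=\sup_{k\ge1}\big[(1-p_k)f(0)+p_kf(k)\big].$$
At $0$, the controller chooses the length of the next possible excursion.

We have $TU(0)\le3/2$ and
$$H(k)-H(k-1)\ge\phi(H(k-1))\ge e^{-\phi(1)}\phi(H(k)).$$
So the drift condition holds. For $0\le f\le1$ and $k\le n$, induction gives
$$2^{-n}f(0)\le T^nf(k)\le1-2^{-n}(1-f(0)).$$
So every finite set satisfies (1.6) for some $n_0$ and $\varepsilon$.

Suppose $\mathcal R(0)<\infty$. Take $f=1_{\{k\ge1\}}$ and $v_n=T^nf(0)$. Then $T^nf(k)$ equals $v_{n-k}$ for $k\le n$, and equals $1$ for $k>n$. By induction, $v_n$ is nondecreasing and the supremum defining $v_{n+1}$ is attained at $k=n+1$. Therefore
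$$1-v_n=\prod_{k\le n}(1-p_k),\qquad v_\infty-v_n\asymp\sum_{k>n}p_k\asymp\mathcal R(n).$$

Suppose $\mathcal R(0)=\infty$. For an integer $L$, take $f=1_{\{k>L\}}$ and $v_n=T^nf(0)$. Choosing $k=n+L+1$ gives
$$1-v_{n+1}\le(1-p_{n+L+1})(1-v_n).$$
Since $\sum p_k=\infty$, we get $T^nf\to1$ pointwise. A tight invariant $\mathcal E$ would then satisfy $\mathcal E1_{\{k>L\}}=\lim_n\mathcal E T^nf=1$ for every $L$. This contradicts tightness. ∎

## 7. Proof of Theorem A(2) and A(3)

**Sufficiency of (R) and (T).** Fix $x,y$ and $\eta>0$. Choose a compact $S$ such that $\limsup_tT_t1_{S^c}\le\eta$ at both $x$ and $y$. Take $n_0,\varepsilon$ from Proposition 5.1 and put $\Pi=T_{n_0}$. For all $x',y'$,
$$\delta_\Pi(x',y')\le1-\varepsilon+\varepsilon1_{S^c}(x')+\varepsilon1_{S^c}(y').$$
Let $\operatorname{osc}f\le1$. Lemma 6.1, sublinearity and induction give
$$|\Pi^kf(x')-\Pi^kf(y')|\le(1-\varepsilon)^k+w_k(x')+w_k(y'),$$
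where
$$w_k=\sum_{j<k}\varepsilon(1-\varepsilon)^j\,\Pi^{k-1-j}1_{S^c}.$$

At $x$ and at $y$ we have $\limsup_kw_k\le\eta$. Since $\delta_{T_t}(x,y)$ is nonincreasing in $t$ and $\eta$ is arbitrary, $\delta_{T_t}(x,y)\to0$. By Theorem A(1), the family $\{T_tf:t\ge1,\ \operatorname{osc}f\le1\}$ is equicontinuous. So this convergence is uniform for $x,y$ in compact sets.

For every compact $S\ni x$,
$$|T_{t+s}f(x)-T_sf(x)|\le\operatorname{osc}_ST_sf+T_t1_{S^c}(x).$$
Choose $S$ by (T), and then choose $s$ large. The right side is then small for all large $t$. Thus $T_tf(x)$ is Cauchy as $t\to\infty$, uniformly in $f$.

The limit $\mathcal Ef$ is independent of $x$, and the convergence is locally uniform. The functional $\mathcal E$ is a sublinear expectation. It is invariant by the semigroup property and tight by (T). Uniqueness follows as in (6.3), with compact sets in place of sublevel sets.

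**Necessity.** Convergence to a tight $\mathcal E$ clearly implies (T). Tightness also gives a compact $S$ with $\mathcal E1_S>0$. By compactness and subadditivity, some $x_*\in S$ has $\mathcal E1_O>0$ for every open $O\ni x_*$.

For each $x$ and each such $O$, there are therefore $t$ and $P\in\mathcal P_x$ with $P(X_t\in O)>0$. The probability stays positive if we also require the path to remain in a large ball.

Cut off the fields outside a larger ball. By the Wong–Zakai theorem for continuous semimartingales [FV, Chs. 14 and 17], the solutions driven by piecewise linear interpolations of $M$ converge uniformly in probability to the Stratonovich solution. These approximations are controlled trajectories with piecewise constant controls. So $x$ can be steered into $O$, which is (R).

**Rates.** The process in (L) is bounded below on bounded time intervals, so it is a supermartingale. Under each $P\in\mathcal P_x$,
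$$EU(X_1)+\int_0^1E\phi(U(X_s))\,ds\le U(x)+K.$$
Also $E[U(X_1)\mid\mathcal F_s]\le U(X_s)+K$ for $s\le1$. Conditional Jensen and subadditivity then give
$$E\phi(U(X_1))\le E\phi(U(X_s))+\phi(K).$$

Put $\tilde U=U+\phi(U)$. Then $\tilde U\le C(1+U)$ and $\phi(\tilde U)\le C(1+\phi(U))$. Combining these inequalities,
$$T_1\tilde U\le U+K+\phi(K)\le\tilde U-c_0\phi(\tilde U)+K'$$
for suitable $c_0,K'>0$. Proposition 5.1 gives (1.6) on every sublevel set of $\tilde U$. So Theorem B applies to $T_1$. It gives $\mathcal E$ and the estimates at integer times.

Let $0\le s\le1$. Since $T_sU\le U+K$, the expectation $\mathcal E\circ T_s$ is tight. It is also $T_1$-invariant, so it equals $\mathcal E$. Moreover,
$$\operatorname{osc}T_sf\le\operatorname{osc}f,\qquad\|T_sf/(1+U)\|_\infty\le(1+K)\|f/(1+U)\|_\infty.$$
Applying the integer-time estimates to $T_sf$ proves (1.4) and (1.5) for all $t\ge0$. ∎
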